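\documentclass[10pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\otr}{otr}
\DeclareMathOperator{\ptr}{ptr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\aug}{aug}
\newcommand{\cS}{\mathcal S}
\newcommand{\fa}{\mathfrak a}
\newcommand{\Il}{I_{\rm last}}
\newcommand{\If}{I_{\rm first}}

\begin{document}
\title{On the identities which imply Lie nilpotency}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $A$ be an associative algebra over a field $k$, not necessarily unital. Put $L_1(A)=A$ and $L_{i+1}(A)=[A,L_i(A)]$, and write $M_i(A)$ for the ideal generated by $L_i(A)$. One calls $A$ Lie nilpotent if $M_i(A)=0$ for some $i$. The universal algebras with this property were studied by Feigin and Shoikhet \cite{FS} and by Etingof, Kim and Ma \cite{EKM}. Here we ask which polynomial identities force an algebra to be Lie nilpotent.

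The model case is the $n$-Engel identity $(\ad y)^nx=0$. It implies Lie nilpotency for finitely generated algebras \cite{RW}. In characteristic zero it does so for all algebras, by a theorem of Kemer \cite{K1} which Zelmanov \cite{Ze} extended to Lie algebras. Kemer's theorem persists in characteristic $p$ once $p$ is large enough in terms of $n$, while a construction of Razmyslov \cite{R1} shows that it fails for $p=n+2\ge5$. As far as we know, the exact range of primes has not been determined.

For arbitrary identities, the question amounts to finding the almost Lie nilpotent varieties, that is, the minimal varieties which are not Lie nilpotent. In positive characteristic, Finogenova \cite{F1,F2} found those which are not verbally prime. She also reduced the problem for rings to the verbally prime varieties over infinite fields, and left that case open.

We answer both questions in every characteristic $p\ge5$. Our main result, Theorem \ref{main}, says that there are exactly $(p+1)/2$ obstructions to Lie nilpotency, each given by explicit linear conditions on the coefficients of the identities. Two of them come from triangular matrices, and the others from the simple objects of the Verlinde category ${\rm Ver}_p$. It follows that \emph{the $n$-Engel identity implies Lie nilpotency if and only if $p>n+2$}. We do not treat $p=2,3$, and we obtain no explicit bound on the index of nilpotency.

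The theorem and its consequences are stated in Section 2. In Section 3 we attach to a prime ideal of identities a family of ideals in the group algebras of the symmetric groups, or in their twisted versions. The two cases are analyzed in Sections 4 and 5, and the proof is completed in Sections 6 and 7.

\section{The criterion of Lie nilpotency}

From now on ${\rm char}\,k=p\ge5$. By a \emph{T-ideal} we mean a family $I$ of spaces of multilinear polynomials of positive degree, stable under renaming the variables, multiplying on either side by a new variable, and substituting a product of new variables for a variable. The multilinear identities of $A$ form a T-ideal $I(A)$. Conversely, $I=I(F_I)$, where $F_I$ is the quotient of the free nonunital algebra of countable rank by $I$ and by all words with a repeated letter. A \emph{long commutator} is a polynomial $[x_1,[x_2,\ldots[x_{m-1},x_m]\ldots]]$.

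Let $f=\sum_{\sigma\in S_N}c_\sigma x_{\sigma(1)}\cdots x_{\sigma(N)}$. We write $f\in\Il$ if for every $j$ the coefficients of the words ending in $x_j$ add up to zero. We define $\If$ in the same way, using the first letter. These are the T-ideals of the algebras $ke_{11}+ke_{12}$ and $ke_{11}+ke_{21}$.

Next, let $\hat\sigma=(0\,\sigma(1))\cdots(0\,\sigma(N))$, a cycle of length $N+1$ on $\{0,\ldots,N\}$, and let $\cyc$ denote the number of cycles of a permutation. For an integer $2\le\gamma\le p-2$ we write $f\in I_\gamma$ if
$$
\sum_\sigma c_\sigma\,\gamma^{\cyc(\hat\sigma\pi)}=0\quad\text{in $k$, for all }\pi\in S_{N+1}.
$$
Since all the $\hat\sigma$ have the same sign, $I_\gamma=I_{p-\gamma}$.

\begin{theorem}\label{main}
\begin{enumerate}
\item[(i)] An algebra $A$ is Lie nilpotent if and only if $I(A)$ is contained in none of the T-ideals
\begin{equation}\label{list}
\If,\quad \Il,\quad I_2,\ I_3,\ \ldots,\ I_{(p-1)/2}.
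\end{equation}
\item[(ii)] None of these T-ideals contains another. Thus they are exactly the maximal T-ideals containing no long commutator.
\end{enumerate}
\end{theorem}

\begin{corollary}
Over an infinite field of characteristic $p\ge5$ there are exactly $(p+1)/2$ almost Lie nilpotent varieties. They are generated by the algebras $F_I$, with $I$ in the list \eqref{list}.
\end{corollary}

\begin{proof}
The multihomogeneous components of an identity of a variety are again identities. So the variety contains $F_I$ if and only if its multilinear identities lie in $I$.
\end{proof}

\begin{remark}
The ideals $I_\gamma$ go back to Razmyslov's theory of trace identities \cite{R2}. They correspond to maximal ideals of $kS_\infty$, which were classified in \cite{BK} and identified in \cite{Co} with the annihilators of the simple objects of ${\rm Ver}_p$. So $I_\gamma$ is the T-ideal of the algebra $X\otimes X^*$, where $X\in{\rm Ver}_p$ is simple of dimension $\gamma$. We will not use this.
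\end{remark}

Let us recall the language of traces. The map $\sigma\mapsto\tr(\sigma\circ(x_0\otimes\cdots\otimes x_N))$ identifies $kS_{N+1}$ with the space of formal expressions $\tr(x_0F)$, where $F$ is a multilinear trace polynomial in $x_1,\ldots,x_N$. We set $\tr(1)=\gamma$. The cycle $\hat\sigma$ corresponds to the word $x_{\sigma(1)}\cdots x_{\sigma(N)}$.

Call $g=\sum g_\sigma\sigma$, and the corresponding $F$, \emph{negligible} if $\sum g_\sigma\gamma^{\cyc(\sigma\pi)}=0$ for all $\pi$. These sums are the complete contractions of $g$, regarded as a tensor on $k^\gamma$. Hence the trace identities of $\gamma\times\gamma$ matrices are negligible. For the same reason, negligibility is preserved by multiplication, by taking traces, by substituting words or $1$, and by contracting two variables, i.e., substituting $\sum e_{ab}\otimes e_{ba}$ for them. In particular $I_\gamma$ is a T-ideal. A polynomial of degree $<p$ in each variable is called negligible if its linearization is.

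The antisymmetrizer of $S_j$ is negligible for $j>\gamma$, and the symmetrizer for $j>p-\gamma$. The element $\sum m^{\cyc\sigma}\sigma$ acts on the Specht module $S^\lambda$ by $\prod(m+c)$, where $c$ runs over the contents of the boxes of $\lambda$. Therefore, for $M<p$:
\begin{equation}\label{box}
\begin{array}{l}
g\in kS_M\text{ is negligible if and only if it kills every }S^\lambda\\
\text{with at most $\gamma$ rows and at most $p-\gamma$ columns.}
\end{array}
\end{equation}

For $\gamma=2$, parts (i) and (ii) of the next statement are essentially Razmyslov's example.

\begin{proposition}\label{engel}
Let $2\le\gamma\le p-2$.
\begin{enumerate}
\item[(i)] $I_\gamma$ contains no long commutator.
\item[(ii)] $(\ad y)^{p-2}x$ is negligible.
\item[(iii)] $(\ad y)^{p-3}x$ is not negligible.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) We have $\sum[e_{ab},[e_{ba},x]]=2\gamma x-2\tr x$. So the long commutator of length $2m+1\ge3$ has a complete contraction equal to $(2\gamma)^m(\gamma^2-1)\ne0$.

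(ii) Let $y$ be a generic $\gamma\times\gamma$ matrix, $\chi(t)$ its characteristic polynomial, and $h_j$ its trace on the $j$-th symmetric power. Put $\psi(t)=\sum_{j\le p-\gamma}h_jt^{p-\gamma-j}$. The linearization of $h_j$ is the symmetrizer, so $h_j$ is negligible for $p-\gamma<j<p$. So is $\psi(y)$, since $\tr(x_0\psi(y))$ is the derivative of $h_{p-\gamma+1}$ in the direction $x_0$. As $\chi(t)\sum h_jt^{-j}=t^\gamma$, all coefficients of $\chi\psi-t^p$ other than the constant term are negligible.

Let $l,r$ be the left and right multiplications by $y$, and denote divided differences by square brackets. By the Leibniz rule,
\begin{multline*}
(\chi\psi)[l,r,l,r]=\chi(l)\psi[l,r,l,r]+\chi[l,r]\psi[r,l,r]\\
+\chi[l,r,l]\psi[l,r]+\chi[l,r,l,r]\psi(r).
\end{multline*}
After multiplication by $l-r$, each term lies in the ideal generated by $\chi(l)$, $\chi(r)$, $\psi(l)$, $\psi(r)$. On the other hand,
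$$
(t^p)[l,r,l,r]=\sum_j(j+1)(p-2-j)\,l^jr^{p-3-j}=-2(l-r)^{p-3}.
$$
So $(l-r)^{p-2}x$ is negligible.

(iii) We may assume that $\gamma\le(p-1)/2$. Put $n=p-3$. Contracting $x$ with $x_0$ in $\tr(x_0(\ad y)^nx)$ gives $\sum_i(-1)^i\binom ni\tr(y^i)\tr(y^{n-i})$. Let $g\in kS_n$ be its linearization, and $\chi_j$ the character of the hook $(n-j,1^j)$. On a permutation with cycle lengths $\mu_i$ one has $\sum_j\chi_j\cdot(-q)^j=\prod(1-q^{\mu_i})/(1-q)$. Since $n$ is even,
$$
\frac1{n!}\sum_j\chi_j(g)(-q)^j=2\gamma\,\frac{1-q^n}{1-q}-2(1-q)^{n-1}.
$$
The coefficient of $q^j$ is $2\gamma-2\binom{j+3}3$. Its values for $j=\gamma-1$ and $j=\gamma-2$ differ by $\gamma(\gamma+1)\neq0$, so one of them is nonzero. Both hooks fit in the rectangle of \eqref{box}. Hence $g$ is not negligible.
\end{proof}

\begin{corollary}\label{threshold}
All $n$-Engel algebras over $k$ are Lie nilpotent if and only if $p>n+2$.
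\end{corollary}

\begin{proof}
For $n<p$ the linearization of $(\ad y)^nx$ lies in neither $\Il$ nor $\If$, since the relevant sums are $\pm n!$. If $n\le p-3$, it lies in no $I_\gamma$ by Proposition \ref{engel}(iii), and Theorem \ref{main} applies. If $n\ge p-2$, then $F_{I_2}$ is $n$-Engel and not Lie nilpotent.
\end{proof}

\begin{corollary}
For every $n$ there is $c(n)$ such that every $n$-Engel algebra $A$ over $\mathbb Z[1/(n+2)!]$ satisfies $L_{c(n)}(A)=0$.
\end{corollary}

\begin{proof}
We may assume that $n\ge2$ and that $A$ is the free such algebra of countable rank. By Kemer's theorem in characteristic zero, $mL_{i}(A)=0$ for some $i$ and some positive integer $m$ prime to $(n+2)!$. For each prime $p$ dividing $m$, Corollary \ref{threshold} gives $L_c(A)\subset pA$ for some $c$, whence $L_{c+j-1}(A)\subset pL_j(A)$ for all $j$. Applying this once for each prime factor of $m$, counted with multiplicity, we get $L_{i'}(A)\subset mL_i(A)=0$ for some $i'$.
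\end{proof}

\section{The Goldman element of a prime T-ideal}

A T-ideal $I$ is \emph{prime} if $x\notin I$, and $fzg\in I$ implies $f\in I$ or $g\in I$. Here $z$ is a new variable. All expressions are multilinear, so different factors of a product involve disjoint sets of variables. In Sections 3--5, $I$ is a nonzero prime T-ideal and $\equiv$ means congruence modulo $I$. A polynomial $f$ is \emph{central} if $[f,x]\equiv0$. By primality, a new variable, or a central factor not lying in $I$, can be cancelled from a congruence.

Kemer and Belov showed that prime varieties have central polynomials (see \cite{Be}), and Kemer related some of these varieties to trace identities \cite{K3}. We need a more precise tool, an analogue of the Goldman element of an Azumaya algebra. Its construction combines Cramer's rule, used as in the work of Razmyslov and Zubrilin \cite{R2,Zu}, with the following result.

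\begin{theorem}[Kemer, \cite{K2}]
A PI-algebra over a field of positive characteristic satisfies all multilinear identities of some full matrix algebra.
\end{theorem}

So there is a largest $d\ge1$ such that alternating some word in $d$ of its variables $y_1,\ldots,y_d$ gives a polynomial $c\notin I$. Multiplying by new variables, we may assume that the word neither begins nor ends with one of the $y_i$. Let $c_i(x)$ be the result of replacing $y_i$ by $x$ in $c$.

An \emph{$r$-tensor} is a linear combination of expressions $w_1\otimes\cdots\otimes w_r$, where the $w_j$ are nonempty words which together contain each variable of a given set exactly once. We write it as $w=w_1\otimes\cdots\otimes w_r$, suppressing the summation. We call $w$ \emph{null}, and write $w\equiv0$, if $g(w_1,\ldots,w_r,z_1,z_2,\ldots)\in I$ for every multilinear $g$. Null tensors stay null under substitutions, and when their factors are permuted or multiplied by each other or by new variables. Alternation in $d+1$ variables always gives an element of $I$, so we have Cramer's rule:
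\begin{equation}\label{cramer}
x\otimes c\equiv\sum_i y_i\otimes c_i(x).
\end{equation}
The next lemma is a multilinear version of Martindale's lemma on prime rings \cite{Ma}.

\begin{lemma}\label{mart}
A tensor $w$ is null if and only if $w_1z_1w_2z_2\cdots z_{r-1}w_r\in I$. In particular, a tensor product of non-null tensors is not null.
\end{lemma}

\begin{proof}
Assume that this polynomial lies in $I$. Take $r$ copies $c^{(j)}$ of $c$ in disjoint variables. By \eqref{cramer}, for any $g$,
\begin{multline*}
g(w_1,\ldots,w_r,\ldots)\,z\,c^{(1)}z_1\cdots z_{r-1}c^{(r)}\\
\equiv\sum_{i_1,\ldots,i_r}g(y^{(1)}_{i_1},\ldots,y^{(r)}_{i_r},\ldots)\,z\,c^{(1)}_{i_1}(w_1)z_1\cdots z_{r-1}c^{(r)}_{i_r}(w_r).
\end{multline*}
Each summand on the right is a consequence of our polynomial. By primality, $g(w_1,\ldots,w_r,\ldots)\in I$.
\end{proof}

\begin{proposition}
There is a non-null tensor $C=a\otimes b$ such that
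\begin{equation}\label{gold}
xa\otimes b\equiv a\otimes bx,\qquad ax\otimes b\equiv a\otimes xb.
\end{equation}
\end{proposition}

\begin{proof}
Write $c_i(x)=u_ixv_i$, again suppressing a sum. The tensor $\sum y_i\otimes u_i\otimes v_i$ is not null, since $\sum y_izu_ixv_i\equiv xzc$. Replace $x$ by $x'x$ in this congruence, and compare with the same congruence multiplied by $x'$ on the left. By Lemma \ref{mart},
$$
\sum x'y_i\otimes u_i\otimes v_i\equiv\sum y_i\otimes u_ix'\otimes v_i.
$$
Replacing $x$ by $xx'$, and comparing with the replacement of $z$ by $x'z$, we get
$$
\sum y_ix'\otimes u_i\otimes v_i\equiv\sum y_i\otimes u_i\otimes x'v_i.
$$
So $C=\sum y_i\otimes v_i\,t\,u_i$, with $t$ a new variable, satisfies \eqref{gold}. It is not null, by Lemma \ref{mart}.
\end{proof}

Put $T(x)=axb$. By Lemma \ref{mart}, $T(x)\notin I$. By \eqref{gold}, $T(x)$ is central and $T(xy)\equiv T(yx)$. If $f(x,\ldots)\in I$, then $T(x)f(1,\ldots)\equiv f(T(x),\ldots)\equiv0$. Thus $I$ is stable under the substitution $x\mapsto1$, and from now on we allow empty words in tensors. Central polynomials can be moved freely between the factors of a tensor.

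Let $C_j=a_j\otimes b_j$ be copies of $C$ in disjoint sets of variables, and $T_j$ the corresponding copies of $T$. We multiply tensors factorwise. Then \eqref{gold} gives
\begin{equation}\label{swap}
C\,(x\otimes y)\equiv(y\otimes x)\,C.
\end{equation}

\begin{proposition}\label{sign}
The polynomial $\kappa_{12}=a_1T_2(b_1)$ is central and does not lie in $I$. We have $C_1C_2\equiv\kappa_{12}\otimes1$ and $a_1T_2(b_1x)\equiv\kappa_{12}x$. There is a sign $\eta=\pm1$ such that
$$
C_1\otimes C_2\equiv\eta\,C_2\otimes C_1,\qquad b\otimes a\equiv\eta\,a\otimes b.
$$
\end{proposition}

\begin{proof}
By \eqref{gold},
$$
x\kappa_{12}\equiv a_1T_2(b_1x)\equiv a_1T_2(xb_1)\equiv\kappa_{12}x,\qquad
C_1C_2\equiv a_1\otimes a_2b_1b_2\equiv\kappa_{12}\otimes1.
$$
The tensor $(y\otimes x)C_1C_2\equiv a_1xa_2\otimes b_1yb_2$ is not null, by Lemma \ref{mart} applied to $C_1\otimes C_2$. So $\kappa_{12}\notin I$.

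Computing $C_1C_2C_3$ in two ways, we get $\kappa_{12}C_3\equiv\kappa_{23}C_1$. Choose $\eta$ so that $\kappa'=\kappa_{12}+\eta\kappa_{21}\notin I$. Then $\kappa'C_3$ is invariant under cyclic permutations of the three copies, so every transposition of them multiplies it by $\eta$. Hence $\kappa'C_3\otimes C_4$ has this property for the copies $1,2,3$ and for $1,2,4$, and thus for $3,4$. Cancelling $\kappa'$, we obtain the first congruence.

It implies $C_1C_2\equiv\eta C_2C_1$, while \eqref{swap} gives $C_1C_2\equiv(b_2\otimes a_2)C_1$. Multiplying on the right by $C_3$ and cancelling $\kappa_{13}$, we obtain the second congruence.
\end{proof}

Consider the $N$-tensors obtained from $C_1\otimes\cdots\otimes C_r$ by distributing its $2r$ factors among $N$ places, and multiplying those in each place in any order. Let $\mathcal B_N^r$ be their span modulo null tensors. A transposition of two copies multiplies such a tensor by $\eta$. The sum $\mathcal B_N=\bigoplus_r\mathcal B_N^r$ is a graded algebra: to multiply two tensors, we number the copies in the second one after those in the first.

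Put $\kappa=\kappa_{12}$ and $\tau=T(1)$. Since $\tau$ is a central polynomial and $\tau_1\tau_2\equiv\eta\tau_2\tau_1$, we have $\tau\equiv0$ if $\eta=-1$. So $R=k[\tau,\kappa]$ is a central subalgebra of $\mathcal B_N$. By primality it is a domain, and $\mathcal B_N$ is torsion free over it. Let $K$ be an algebraic closure of the fraction field of $R$. Fix $\sqrt\kappa\in K$, and put $\gamma=\tau/\sqrt\kappa$.

Let $t_{ij}\in\mathcal B_N\otimes_RK$ be $C/\sqrt\kappa$, with $a$ in place $i$ and $b$ in place $j$. By \eqref{swap} and Proposition \ref{sign}, for distinct $i,j,l,m$,
$$
t_{ji}=\eta t_{ij},\qquad t_{ij}^2=1,\qquad t_{ij}t_{lm}=\eta t_{lm}t_{ij},\qquad t_{ij}t_{jl}=\eta t_{il}t_{ij}.
$$
Let $\cS_N$ be the $K$-algebra defined by these relations. For $\eta=1$ it is $KS_N$. For $\eta=-1$ it is Schur's twisted group algebra of $S_N$, a superalgebra with odd generators $t_{ij}$ (see \cite{Kl}). Let $J_N$ be the kernel of $\cS_N\to\mathcal B_N\otimes_RK$. Define the partial trace $\ptr:\cS_{N+1}\to\cS_N$ by
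$$
\ptr(g)=\gamma g,\qquad\ptr(g\,t_{N,N+1}\,g')=\eta^{\deg g'}gg'\qquad(g,g'\in\cS_N).
$$
Finally, for $f=\sum c_\sigma x_{\sigma(1)}\cdots x_{\sigma(N)}$ put
$$
\hat f=\sum c_\sigma\eta^{\ell(\sigma)}\,t_{0\sigma(1)}\cdots t_{0\sigma(N)}\in\cS_{N+1},
$$
where $\ell(\sigma)$ is the number of inversions.

\begin{proposition}\label{tower}
The $J_N$ are two-sided ideals, graded if $\eta=-1$, and $J_1=0$. Moreover:
\begin{enumerate}
\item[(i)] an element of $\cS_N$, placed on any $N$ out of $M$ indices, lies in $J_M$ if and only if it lies in $J_N$;
\item[(ii)] $\ptr(J_{N+1})\subset J_N$;
\item[(iii)] $f\in I$ if and only if $\hat f\in J_{N+1}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Only (ii) and (iii) need comment. Applying $T/\sqrt\kappa$ to the last place, with the new copy numbered last, preserves null tensors. By Proposition \ref{sign} this operation induces $\ptr$, which gives (ii).

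The image of $\hat f$ is $\kappa^{-N/2}f(a_1,\ldots,a_N)\otimes b_1\otimes\cdots\otimes b_N$, and this tensor is null if $f\in I$. Conversely, suppose that it is null. Replacing each $b_i$ by a new copy of $T(b_ix_i)$, we find that $f$ times $N$ copies of $\kappa$ lies in $I$. So $f\in I$.
\end{proof}

\section{The even case}

\begin{proposition}\label{even}
Suppose that $\eta=1$ and $[x,y]\notin I$. If $\gamma\in\mathbb F_p\setminus\{0,\pm1\}$, then all elements of the ideals $J_N$ are negligible, and $I\subset I_\gamma$. Otherwise $I\subset\Il$.
\end{proposition}

\begin{proof}
The map $\ptr$ deletes the last index from its cycle, and multiplies by $\gamma$ if that index is fixed. So tracing out all indices but one sends $\sigma$ to $\gamma^{\cyc(\sigma)-1}$. Since $J_1=0$, the first assertion follows.

In the remaining cases we may assume that $\gamma\ne1$, by changing the sign of $\sqrt\kappa$. We have $J_2=0$. Indeed, otherwise all $t_{ij}$ would act by the same scalar, and $[x,y]$ would lie in $I$ by Proposition \ref{tower}(iii). Let $\aug:KS_M\to K$ be the augmentation. We claim that $\aug(J_M)=0$ for all $M$.

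Let $M\ge3$ and $g=\sum g_\sigma\sigma\in J_M$, and assume the claim for smaller $M$. Let $U,U'$ be sets of $r<M$ indices, and $\pi$ a permutation with $\pi U=U'$. Tracing out $U$ in $g\pi$ and applying $\aug$, we get
$$
\sum_\sigma g_\sigma\,\gamma^{\#\{\text{cycles of }\sigma\pi\text{ contained in }U\}}=0.
$$
This depends only on $\pi|_U$. Summing over all bijections $U\to U'$, we obtain
\begin{equation}\label{psi}
\sum_\sigma g_\sigma\Psi_r(|\sigma U'\cap U|)=0,\qquad\Psi_r(q)=(r-q)!\prod_{j=1}^q(\gamma+r-j).
\end{equation}
To see the formula for $\Psi_r$, take $i\in U'$ with $\sigma(i)\in U$. One choice of $\pi^{-1}(i)$ closes a cycle, and the other $r-1$ do not. In either case the problem reduces to the one for $(r-1,q-1)$.

Summing \eqref{psi} with $r=1$ over all $U'$ gives $(\gamma+M-1)\aug(g)=0$. This settles the case $\gamma\notin\mathbb F_p$, and the case $\gamma=-1$, $M=3$. In the other cases, fix a set $V$ of indices and put $q=|\sigma V\cap V|$. Let $\Sigma_r$ be the sum of $\Psi_r(|\sigma U'\cap U|)$ over all $r$-element subsets $U,U'$ of $V$.

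If $\gamma=0$, take $|V|=2$. Then $\Psi_1(j)=1-j$ and $\Psi_2(j)=2-j$. So $\Sigma_1=4-q$ and $\Sigma_2=2-q$, and $\Sigma_1-\Sigma_2=2$.

If $\gamma=-1$ and $M\ge4$, take $|V|=3$. Then
$$
\Psi_1(j)=1-2j,\qquad\Psi_2(j)=2-2j+2\tbinom j2,\qquad\Psi_3(j)=6-4j+2\tbinom j2.
$$
So $\Sigma_1=9-2q$, $\Sigma_2=18-8q+2\binom q2$ and $\Sigma_3=6-4q+2\binom q2$. Hence $\Sigma_3-\Sigma_2+2\Sigma_1=6$.

In both cases \eqref{psi} gives $\aug(g)=0$, since $p\ge5$. This proves the claim.

Now \eqref{psi} with $r=1$ reads $\aug(g)+(\gamma-1)\sum_{\sigma(i)=j}g_\sigma=0$, for any $M\ge2$. Therefore $\sum_{\sigma(i)=j}g_\sigma=0$ for all $i,j$. Apply this to $g=\hat f$ with $f\in I$. Since $\hat\sigma(0)=\sigma(N)$, we get $f\in\Il$.
\end{proof}

\section{The odd case}

\begin{proposition}\label{odd}
If $\eta=-1$ and $[[x,y],z]\notin I$, then $I\subset I_2$.
\end{proposition}

To prove this, we evaluate partial traces in the queer superalgebra $Q={\rm Mat}_2(K)\otimes K[\theta]$, where $\theta$ is odd and $\theta^2=1$. Its $N$-th super tensor power is the tensor product of ${\rm Mat}_2(K)^{\otimes N}$ and the Clifford algebra on $\theta_1,\ldots,\theta_N$. Let $P_\pi$ be the action of a permutation $\pi$ on $(K^2)^{\otimes N}$. The formula
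$$
\rho(t_{ij})=P_{(ij)}(\theta_i-\theta_j)/\sqrt2
$$
defines a homomorphism $\rho:\cS_N\to Q^{\otimes N}$.

Put $\otr(u+v\theta)=\tr v$, and use the same symbol for the map $x\otimes y\mapsto x\otr(y)$ applied to the last factor. Since $\gamma=0$, the definition of $\ptr$ gives
\begin{equation}\label{otr}
\otr\circ\rho=-2^{-1/2}\rho\circ\ptr.
\end{equation}
Let $e\in Q^{\otimes4}$ be the projector onto the $\mathfrak{sl}_2$-invariants in $(K^2)^{\otimes4}$. They form the Specht module $S^{(2,2)}$.

\begin{lemma}\label{kill}
$\rho(J_4)e=0$.
\end{lemma}

\begin{proof}
Put $\zeta_{ijl}=t_{ij}+t_{jl}+t_{li}$. Suppose that $\zeta_{123}\in J_3$. Then $(t_{01}-t_{02})^2=1$ modulo $J_4$, so $s=t_{01}t_{02}+t_{02}t_{01}$ equals $1$ modulo $J_4$. For $f=[[x_1,x_2],x_3]$ we have $\hat f=st_{03}-t_{03}s$, so $f\in I$, contrary to the assumption. Hence $\zeta_{123}\notin J_4$.

Since $p\ge5$, the superalgebra $\cS_4$ is a product of two simple superalgebras, one for each strict partition of $4$ (see \cite{Kl}). The $\zeta_{ijl}$ are killed by the homomorphism $t_{ij}\mapsto(\theta_i-\theta_j)/\sqrt2$, so they generate one of these two factors. The graded ideal $J_4$ does not contain this factor. Therefore $J_4\zeta_{ijl}=0$.

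Let $\pi=(12)(23)$ and $\beta=\theta_1\theta_2+\theta_2\theta_3+\theta_3\theta_1$. We have $(\theta_1-\theta_2)(\theta_2-\theta_3)=\beta-1$, and the opposite product is $-\beta-1$. It follows that
$$
\rho(\zeta_{123})^2=3+\tfrac32\big((P_\pi-P_\pi^{-1})\beta-P_\pi-P_\pi^{-1}\big).
$$
On $S^{(2,2)}$ we have $P_\pi+P_\pi^{-1}=-1$, and the Klein four-group acts trivially. The sum of the translates of $\beta$ under this group is zero. Summing over the group, we get $\sum\rho(\zeta_{ijl})^2e=18e$, and the lemma follows.
\end{proof}

\begin{lemma}\label{theta}
In $Q^{\otimes5}$ we have $\theta_5e\in\rho(\cS_5)\,e\,Q^{\otimes4}$.
\end{lemma}

\begin{proof}
Let $h^1,h^2,h^3$ be the Pauli matrices, so that $h^ah^b=\delta_{ab}+i\sum_c\varepsilon_{abc}h^c$, where $i^2=-1$. Then $2P_{(jl)}=1+\sum_ah^a_jh^a_l$. Write $\theta=\theta_5$. With $j$ running from $1$ to $4$, put
$$
H_a=\sum_jh^a_j,\qquad\Gamma_a=\sum_jh^a_j\theta_j,\qquad\Delta=\sum_j\theta_j,\qquad\Omega=\Gamma_1\Gamma_2\Gamma_3/4i.
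$$
Denoting anticommutators by braces, we have
$$
\{\Gamma_a,\Gamma_b\}=8\delta_{ab},\qquad\{\Delta,\Gamma_a\}=2H_a,\qquad[H_a,\Gamma_b]=2i\sum_c\varepsilon_{abc}\Gamma_c.
$$
Hence $\Omega^2=4$, and both $\Delta$ and $\Omega$ commute with the $H_a$. Put $\Lambda=\sum\Gamma_ah^a_5$ and $\Sigma=\sum H_ah^a_5$. Then $\Lambda^2=12-2\Lambda\Omega$, and
$$
Z:=2\sqrt2\sum_j\rho(t_{j5})=\Delta+\Lambda-(4+\Sigma)\theta.
$$

Let $v\in eQ^{\otimes5}$, that is, $H_av=0$ for all $a$. The relations above give $\Sigma v=0$, $\Sigma\Lambda v=-4\Lambda v$ and $\Delta\Lambda v=-\Lambda\Delta v$. Therefore
\begin{equation}\label{Z}
Zv=\Lambda v+(\Delta-4\theta)v,\qquad Z\Lambda v=12v-\Lambda(\Delta+2\Omega)v.
\end{equation}
They also give
$$
4i\{\Delta,\Omega\}v=2(H_1\Gamma_2\Gamma_3-\Gamma_1H_2\Gamma_3+\Gamma_1\Gamma_2H_3)v=-16iv,
$$
so $\{\Delta,\Omega\}v=-4v$.

Write $\sim$ for congruence modulo the $Z$-stable space $\sum_mZ^meQ^{\otimes4}$, and let $v\in eQ^{\otimes4}$. The space $eQ^{\otimes4}$ is stable under $\Delta$ and $\Omega$, which anticommute with $\theta$. By \eqref{Z}, $\Lambda v\sim4\theta v$ for all such $v$. Applying $Z$ to this, we get
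$$
-4\theta(\Delta+2\Omega)v\sim4\Lambda\theta v-4\theta\Delta v,
$$
that is, $\Lambda\theta v\sim-2\theta\Omega v$. Using this and \eqref{Z}, we find
\begin{align*}
Z\Lambda\theta v&=12\theta v+\Lambda\theta(\Delta+2\Omega)v\sim-4\theta v-2\theta\Omega\Delta v,\\
Z\theta\Omega v&\sim\Lambda\theta\Omega v-\theta\Delta\Omega v\sim-8\theta v-\theta\Delta\Omega v.
\end{align*}
Hence
$$
0\sim Z(\Lambda\theta v+2\theta\Omega v)\sim-20\theta v-2\theta\{\Delta,\Omega\}v=-12\theta v.
$$
Since $p\ge5$, we can take $v=e$ and divide by $12$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{odd}]
Work in $Q^{\otimes(4+M)}$. For a set $U$ of indices among the last $M$, let $\theta_U$ be the product of the $\theta_j$, $j\in U$. An element of $\rho(\cS_{4+M})$ not involving the index $j$ supercommutes with $\theta_j$. So repeated use of Lemma \ref{theta} gives
$$
\theta_Ue\in\rho(\cS_{4+M})\,e\,Q^{\otimes4}.
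$$

Let $g\in J_M$ and $g'\in\cS_M$, both placed on the last $M$ indices. By \eqref{otr}, Proposition \ref{tower} and Lemma \ref{kill},
$$
\otr^M\big(\rho(gg')\theta_Ue\big)\in\rho(J_4)\,e\,Q^{\otimes4}=0.
$$
So the scalar $\otr^M(\rho(gg')\theta_U)$ vanishes. The elements $\rho(g')\theta_U$ span the same space as the $P_\pi\theta_U$. Writing $\rho(g)=\sum g_U\theta_U$ with $g_U\in{\rm Mat}_2(K)^{\otimes M}$, we conclude that $\tr(g_UP_\pi)=0$ for all $U$ and $\pi$.

Now take $g=\hat f$ with $f\in I$, and index the last $M=N+1$ places by $0,\ldots,N$. The coefficient of $\theta_1\cdots\theta_N$ in $\rho(\hat f)$ is $(-\sqrt2)^{-N}\sum c_\sigma P_{\hat\sigma}$. Since $\tr P_\pi=2^{\cyc\pi}$, this means that $f\in I_2$.
\end{proof}

\section{Proof of the criterion}

The following lemma corresponds to the non-prime case, which was treated by Finogenova \cite{F1}. We give a proof in our setting.

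\begin{lemma}\label{nonprime}
Suppose that $M_3(A)$ is nilpotent and that $I(A)$ is contained in neither $\Il$ nor $\If$. Then $A$ is Lie nilpotent.
\end{lemma}

\begin{proof}
For $j\ge1$, the quotient $B=M_3(A)^j/M_3(A)^{j+1}$ is a bimodule over $\bar A=A/M_3(A)$. Let $\mathcal U$ be the unital algebra of operators on $B$ generated by the left and right multiplications $l_x,r_x$, and put $D_x=l_x-r_x$. It suffices to show that all sufficiently long products of the $D_x$ vanish.

Choose an identity $f(x_1,\ldots,x_m,v)$ of $A$ in which the words ending in $v$ have a nonzero sum of coefficients. Choose an identity in $m'+1$ variables with the same property for the words beginning with $v$. Put $q=2(m+m')$.

Let $A'\subset\bar A$ be a subalgebra, and consider a quotient of $\mathcal U$ in which the $l_x,r_x$ with $x\in A'$ all commute. We claim that in this quotient any product of $q$ operators $D_x$, $x\in A'$, is zero. Indeed, taking $v\in B$, we get a relation
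$$
\sum_{S\subset\{1,\ldots,m\}}\lambda_S\prod_{i\in S}l_{x_i}\prod_{i\notin S}r_{x_i}=0,\qquad\lambda_{\{1,\ldots,m\}}\ne0.
$$
It is linear in each pair $(l_{x_i},r_{x_i})$ over the commutative algebra generated by our operators. So it also holds for the pairs
$$
(l_{xy},r_{xy})-r_y(l_x,r_x)=(l_xD_y,0).
$$
Thus $\prod_{i=1}^ml_{x_i}D_{y_i}=0$, and similarly $\prod_{i=1}^{m'}r_{x_i}D_{y_i}=0$. Expanding the first $m+m'$ factors of a product of $q$ operators $D_x$ proves the claim.

Commutators are central in $\bar A$. Apply the claim to the center of $\bar A$. It shows that the ideal $\mathcal N\subset\mathcal U$ generated by the central elements $D_{[x,y]}$ satisfies $\mathcal N^q=0$.

Modulo $\mathcal N$ the $D_x$ commute, and $\omega(x,y)=l_{[x,y]}=r_{[x,y]}$ satisfies
$$
\omega(x,y)D_z+\omega(x,z)D_y=D_{[x,yz]}=0.
$$
So $\omega(x,y)D_zD_w$ is antisymmetric in $y,z$ and symmetric in $z,w$, and hence is zero. Modulo $\mathcal N$ and all the $\omega(x,y)$, the algebra $\mathcal U$ is commutative, and the claim applies to $A'=\bar A$. Therefore products of $q+2$ operators $D_x$ lie in $\mathcal N$, and products of $q(q+2)$ of them vanish.
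\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
None of the ideals \eqref{list} contains a long commutator. This is clear for $\Il$ and $\If$, and is Proposition \ref{engel}(i) for the others. So the condition is necessary.

Conversely, suppose that $I(A)$ lies in none of them. In particular $I(A)\ne0$. Let $u_m$ be the product of $m$ copies of $[[x,y],z]$, separated by new variables. Assume that $I(A)$ contains no $u_m$. By Zorn's lemma, it lies in a T-ideal $I$ which is maximal with this property.

The ideal $I$ is prime. Indeed, if $f,g\notin I$, then $u_m\in I+(f)$ and $u_{m'}\in I+(g)$ for some $m,m'$, where $(f)$ denotes the T-ideal generated by $f$. So $fzg\in I$ would imply $u_{m+m'}\in I$. Since $[[x,y],z]\notin I$, Propositions \ref{even} and \ref{odd} show that $I$ lies in one of the ideals \eqref{list}, a contradiction.

Thus $u_m\in I(A)$ for some $m$. Then $M_3(A)^{2m-1}=0$, and Lemma \ref{nonprime} applies.
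\end{proof}

\section{The maximality of the ideals $I_\gamma$}

The polynomial $[x,y]z$ lies in $\Il$. It does not lie in $\If$, nor in any $I_\gamma$, as one sees by setting $z=1$. The same holds for $z[x,y]$ with $\Il$ and $\If$ exchanged. By Proposition \ref{engel}(ii), no $I_\gamma$ is contained in $\Il$ or $\If$. To prove Theorem \ref{main}(ii), it remains to compare the $I_\gamma$ with each other.

Fix $2\le\delta\le p-2$. Let $\mathcal P$ consist of the multilinear trace polynomials with $\tr(1)=\delta$, modulo the negligible ones. A T-ideal of $\mathcal P$ is required to be stable under renaming variables, multiplication by trace polynomials and substitution of words, but not under $\tr$. For a T-ideal $\fa$ of $\mathcal P$, let $\fa^0\supset I_\delta$ be the T-ideal of ordinary polynomials whose classes lie in $\fa$.

Prime T-ideals of $\mathcal P$ are defined as before. The zero ideal is prime. Indeed, $\tr(x_0FzG)$ differs from $\tr(x_0F)\tr(zG)$ by multiplication by a transposition, and a product of nonzero contractions is nonzero.

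\begin{lemma}\label{finite}
Let $N>(\delta-1)(p-\delta-1)$. In $\mathcal P$, any product of traces involving $N$ variables is a linear combination of trace monomials in which some variable stands outside the traces.
\end{lemma}

\begin{proof}
Discarding the permutations which move $0$ maps the negligible elements of $kS_{N+1}$ onto a two-sided ideal of $kS_N$. We must show that this is the unit ideal. It contains the antisymmetrizer of $S_\delta$ if $N\ge\delta$, and the symmetrizer of $S_{p-\delta}$ if $N\ge p-\delta$. So it suffices to prove, by induction on $N$, that a simple $kS_N$-module $D$ killed by these elements is a Specht module with fewer than $\delta$ rows and fewer than $p-\delta$ columns.

By the induction hypothesis, $D$ is a quotient of ${\rm Ind}_{S_{N-1}}^{S_N}S^\lambda$ for such a diagram $\lambda$. The induced module is filtered by the $S^\mu$ with $\mu$ obtained from $\lambda$ by adding a box. All hook lengths of $\mu$ are less than $p$, so $S^\mu$ is simple. Thus $D=S^\mu$ for some $\mu$. If $\mu$ had $\delta$ rows or $p-\delta$ columns, the antisymmetrizer or the symmetrizer would act on it nontrivially, since $\delta,p-\delta<p$.
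\end{proof}

\begin{lemma}\label{descend}
Let $\fa$ be a prime T-ideal of $\mathcal P$ such that $I=\fa^0$ does not contain $[[x,y],z]$. Let $T,\tau,\eta,\gamma$ be attached to $I$ as in Section 3. Then $\eta=1$, $\tau\notin I$, and $\tau\tr(x)=\delta T(x)$ modulo $\fa$. Moreover, $\gamma=\pm\delta$ and $I=I_\delta$.
\end{lemma}

\begin{proof}
Let $z$ be an ordinary polynomial which is central modulo $I$, and take $N$ copies $z_i$ of it. Consider the relation of Lemma \ref{finite} for $\tr(x_1)\cdots\tr(x_N)$. For each $i$, either substitute $z_ix_i$ for $x_i$, or multiply the relation by $z_i$. Take the alternating sum over these $2^N$ choices. A monomial with some $x_i$ outside the traces contributes zero modulo $\fa$. So
$$
\prod_i\big(\tr(z_ix_i)-z_i\tr(x_i)\big)\in\fa.
$$
By primality, $\tr(zx)=z\tr(x)$ modulo $\fa$. The same argument with all $x_i=1$ gives $\tr(z)=\delta z$. Hence, modulo $\fa$,
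$$
\delta T(x)=\tr(axb)=\tr(ba\,x)=\eta\tau\tr(x).
$$
Since $T(x)\notin I$, we get $\tau\notin I$, and so $\eta=1$. As $I\supset I_\delta$ is not contained in $\Il$, Proposition \ref{even} shows that $\gamma\in\{2,\ldots,p-2\}$, that $I\subset I_\gamma$, and that the ideals $J_M$ are negligible for $\gamma$.

Let $m\in\{1,\ldots,p-1\}$ represent $\delta/\gamma$, so that $\tr=mT/\sqrt\kappa$. The antisymmetrizer of $S_{\delta+1}$ and the symmetrizer of $S_{p-\delta+1}$, read as polynomials in traces, vanish in $\mathcal P$. Multiplying them by copies of $\tau$ and replacing $\tau\tr$ by $\delta T$, we obtain elements of $I$. Substitute $a_i$ for $x_i$ in these elements, and tensor with the $b_i$, as in the proof of Proposition \ref{tower}. A factor $T(x_{i_1}\cdots x_{i_r})/\sqrt\kappa$ becomes the partial trace of $t_{0i_1}\cdots t_{0i_r}$ over the index $0$, which is a cycle on $i_1,\ldots,i_r$. Thus
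$$
\sum_{\sigma\in S_{\delta+1}}\sgn(\sigma)m^{\cyc\sigma}\sigma\in J_{\delta+1},\qquad
\sum_{\sigma\in S_{p-\delta+1}}m^{\cyc\sigma}\sigma\in J_{p-\delta+1}.
$$

These elements act on $S^\lambda$ by $\prod(m-c)$ and $\prod(m+c)$. By \eqref{box}, no diagram with $\delta+1$ boxes fits in the rectangle with $\min(\gamma,p-m)$ rows and $\min(p-\gamma,m)$ columns. Arguing in the same way for the second element, we get
$$
\min(\gamma,p-m)\min(p-\gamma,m)\le\delta,\qquad\min(\gamma,m)\min(p-\gamma,p-m)\le p-\delta.
$$
The two left hand sides add up to $p\min(\gamma,p-\gamma,m,p-m)$. So this minimum is $1$, and $m=\pm1$ in $\mathbb F_p$. Hence $\gamma=\pm\delta$, and $I_\delta\subset I\subset I_\gamma=I_\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Apply Lemma \ref{descend} to $\fa=0$. It shows that the parameter attached to the prime T-ideal $I_\delta$ is $\pm\delta$, for any choice of $C$. So the ideals $I_2,\ldots,I_{(p-1)/2}$ are distinct.

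It also gives $\tau\tr(x)=\delta T(x)$ in $\mathcal P$. By Lemma \ref{finite}, $\mathcal P$ is spanned by monomials with a bounded number of traces. So a product $\Theta$ of sufficiently many copies of $\tau$ multiplies every element of $\mathcal P$ into an ordinary polynomial. The same is true after substituting words in $\Theta$.

Suppose that $I_\delta\subsetneq I_{\delta'}$, and take $f\in I_{\delta'}\setminus I_\delta$. The T-ideal of $\mathcal P$ generated by $\Theta f$ is nonzero, and consists of classes of elements of $I_{\delta'}$. Enlarge it to a T-ideal $\fa$ which is maximal subject to $\fa^0\subset I_{\delta'}$.

Then $\fa$ is prime. Indeed, if $F,G\notin\fa$, then $\fa+(F)$ and $\fa+(G)$ contain ordinary polynomials $f_1,f_2\notin I_{\delta'}$. So $FzG\in\fa$ would give $f_1zf_2\in I_{\delta'}$, which is impossible since $I_{\delta'}$ is prime. Now $\fa^0$ does not contain $[[x,y],z]$, and it is strictly larger than $I_\delta$. This contradicts Lemma \ref{descend}.

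So the ideals \eqref{list} are pairwise incomparable. Their maximality follows from part (i), applied to the algebras $F_I$.
\end{proof}

The proofs of Proposition \ref{even} and Lemma \ref{theta} divide by $2$ and $3$, and the use of Zorn's lemma hides the index of nilpotency. The following questions therefore remain.

\begin{question}
What are the almost Lie nilpotent varieties in characteristics $2$ and $3$?
\end{question}

\begin{question}
How fast does the least possible $c(n)$ grow? Is every $n$-Engel Lie algebra of characteristic $p>n+2$ nilpotent?
\end{question}

\end{document}
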